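\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Integer Tetrahedra of Equal Volume and Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that infinitely many pairwise non-congruent tetrahedra with integer edges can have the
same integer volume. This answers a question of Dove and Sumner, recorded in problem D22 of Guy's
book. We give an explicit family indexed by the solutions of a Pell equation. We then use an
elliptic curve of positive rank to obtain infinitely many such volumes, no two of which differ by
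a cube factor.
\end{abstract}

\maketitle

\section*{}

Triangles with integer sides and integer area have been studied since antiquity.
The area $\Delta$ of a triangle with sides $a,b,c$ is given by Heron's formula
\[
  16\Delta^2=(a+b+c)(-a+b+c)(a-b+c)(a+b-c).
\]
If the sides are integers, the perimeter thus divides $16\Delta^2$, and only finitely many such
triangles have a given area.

The search for tetrahedra with integer edges and integer volume began in the nineteenth century
(see \cite[Chapter~V]{Dickson}). Many infinite families are now known, including families with
integer face areas; see Buchholz \cite{Buchholz} and Chisholm and MacDougall \cite{CM}.
We will say that a tetrahedron is an \emph{integer tetrahedron} if its six edge lengths are
integers, and that it is \emph{primitive} if they have no common factor.
Tetrahedra are always non-degenerate, and are counted up to congruence.

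In space, Heron's formula is replaced by the Cayley--Menger determinant, which expresses the
squared volume as a form of degree $6$ in the edges. This form is irreducible \cite{DAS}, so the
above argument has no counterpart. Dove and Sumner \cite{DS} asked whether there are infinitely
many integer tetrahedra with the same integer volume. Their question is part of problem D22 in
Guy's book \cite{Guy}, and to our knowledge it has remained open. One can get finitely many
tetrahedra of equal volume from the Regge symmetries (see \cite{AI}), but these generate a finite
group. Nor is it enough to find infinitely many tetrahedra with \emph{rational} edges and equal
volume, since their denominators must all be cleared at once.

We answer the question in the affirmative with an explicit family.

\begin{theorem}\label{th:family}
Let $m,n\geq 0$ be integers with $m^2-442n^2=1$, and set $s=609n$. The tetrahedron with vertices
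\begin{align*}
  A&=140\,(19s,\ 9s,\ 609), & C&=7\,(-5s^2-15535,\ 12s^2-7488,\ 630s),\\
  B&=-A,                    & D&=(13s^2-60025,\ 84s^2-43200,\ 4698s)
\end{align*}
has edge lengths
\begin{align*}
  |AB|&=170520\,m,          & |CD|&=48(s^2+1033),\\
  |AC|&=91s^2-140s+147791,  & |AD|&=85s^2-1652s+112865,\\
  |BC|&=91s^2+140s+147791,  & |BD|&=85s^2+1652s+112865,
\end{align*}
and volume $V_0=44\,094\,016\,512\,000$.
\end{theorem}

As the Pell equation has infinitely many solutions, this yields:

\begin{corollary}\label{cor:DS}
There are infinitely many primitive integer tetrahedra of volume $V_0$.
\end{corollary}

Call a positive integer \emph{recurrent} if it is the volume of infinitely many integer
tetrahedra. By scaling, $k^3V_0$ is recurrent for every $k\geq1$. The family of
Theorem~\ref{th:family} comes from a point of infinite order on the elliptic curve
\[
  y^2=x\,(x^2+2040x+867000),
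\]
and suitable multiples of this point give volumes that cannot be obtained by scaling.

\begin{theorem}\label{th:many}
The recurrent integers represent infinitely many classes in $\Q^\times/(\Q^\times)^3$.
\end{theorem}

Dove and Sumner also asked whether every positive multiple of $3$ is the volume of an integer
tetrahedron. We do not settle this second question.

Producing integer points from a curve on which the problem becomes a Pell equation is a classical
device, used for instance by Lehmer \cite{Lehmer} for $x^3+y^3+z^3=1$. The difficulty here is to
find such a curve consisting of actual Euclidean tetrahedra of rational volume.

We proceed in three steps. In Section~\ref{sec:param} we construct families of tetrahedra of
constant volume in which five edges, and the square of the sixth, are quadratic polynomials.
Section~\ref{sec:example} specializes the construction and contains the proofs of
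Theorem~\ref{th:family} and Corollary~\ref{cor:DS}, which can be checked independently of the
rest. In Section~\ref{sec:many} we vary the family along a curve of genus one and prove
Theorem~\ref{th:many}.

\section{Tetrahedra of constant volume -- Root parametrization}\label{sec:param}

\subsection{Finding the parametrization}
We look for a triangle $ACD$ whose sides are quadratic polynomials in a real variable $s$, with
$|CD|$ even. The face $BCD$ will be the same triangle evaluated at $-s$. We take as parameters the
complex roots of the four factors in Heron's formula for $ACD$.

Let $\zeta_1,\dots,\zeta_4\in\Q(i)$ have real parts $x_1,\dots,x_4$, let $\phi\in\Q$, and write
\[
  h=s^2+\phi,\qquad f_j=s^2-2x_js+|\zeta_j|^2,\qquad F(s)=\prod_{j=1}^4(s-\zeta_j).
\]
Conjugates, real parts and imaginary parts of polynomials are taken coefficientwise, and
$|F|^2$ stands for $F\overline F=f_1f_2f_3f_4$. We assume that
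\begin{equation}\label{eq:pairs}
  x_1f_2-x_2f_1=(x_1-x_2)h,\qquad x_3f_4-x_4f_3=(x_3-x_4)h,
\end{equation}
and that for some $c\in\Q$ we have
\begin{equation}\label{eq:im}
  \Im\big(F(s)F(-s)\big)=\Im\prod_{j=1}^4(s^2-\zeta_j^2)=c\,h.
\end{equation}
Putting $s^2=-\phi$ in \eqref{eq:im} shows that $\prod_j(\zeta_j^2+\phi)$ is real. We also impose
the open condition
\begin{equation}\label{eq:A}\tag{A}
  x_1>0>x_2,\qquad x_3>x_4>0,\qquad c\neq0,\qquad \prod_{j=1}^4(\zeta_j^2+\phi)<0.
\end{equation}

Set
\[
  p=x_1-x_2,\quad q=x_3-x_4,\quad a=\frac{x_1+x_2}{p},\quad b=\frac{x_3+x_4}{q},\quad
  \Lambda=(1-a^2)(b^2-1).
\]
By \eqref{eq:A} we have $p,q>0$ and $|a|<1<b$, so that $\Lambda>0$. Consider the polynomials
\begin{align*}
  L&=\frac{x_1f_2+x_2f_1}{p}=as^2+p(1-a^2)s+L(0),\\
  M&=\frac{x_3f_4+x_4f_3}{q}=bs^2+q(1-b^2)s+M(0).
\end{align*}
From \eqref{eq:pairs} we get $h^2-L^2=(1-a^2)f_1f_2$ and $M^2-h^2=(b^2-1)f_3f_4$, whence
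\begin{equation}\label{eq:heron}
  (h^2-L^2)(M^2-h^2)=\Lambda|F|^2.
\end{equation}
The polynomials $f_1,f_2$ are non-negative on $\R$ and have no common real zero. Hence
\eqref{eq:pairs} and \eqref{eq:A} give $h>0$ on $\R$, and in particular $\phi>0$. It also follows
that $|L|\leq h\leq M$ on $\R$.

Write $K=LM$ and identify $\R^3$ with $\C\times\R$. For $s\in\R$, let $\T(s)$ be the tetrahedron
with vertices $C=(0,-h/2)$, $D=(0,h/2)$ and
\[
  A=\frac1{2h}\Big(\sqrt\Lambda\,F(s),\ K(s)\Big),\qquad
  B=\frac1{2h}\Big(\sqrt\Lambda\,\overline{F}(-s),\ K(-s)\Big).
\]

\begin{lemma}\label{lem:tetra}
Assume \eqref{eq:pairs}, \eqref{eq:im} and \eqref{eq:A}. Then $\T(s)$ has volume $\Lambda|c|/24$
for every $s\in\R$. Its edges are $|CD|=h$,
\[
  |AC|,\,|AD|=\frac{M(s)\pm L(s)}2,\qquad |BC|,\,|BD|=\frac{M(-s)\pm L(-s)}2,
\]
and $|AB|=\sqrt{\alpha s^2+\beta}$, where the positive rational numbers $\alpha,\beta$ are given by
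\begin{align}
  \alpha&=\big(bp(1-a^2)+aq(1-b^2)\big)^2+\Lambda(ap+bq)^2 \label{eq:alpha1}\\
        &=(b^2-a^2)\big(p^2(1-a^2)+q^2(b^2-1)\big), \label{eq:alpha2}\\
  \beta&=\Lambda\,\big(\Im F(0)/\phi\big)^2. \label{eq:beta}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:heron} we have $\Lambda|F|^2+(K\pm h^2)^2=h^2(M\pm L)^2$. This gives $|AC|$ and
$|AD|$, and also $|BC|$ and $|BD|$ on replacing $s$ by $-s$. As $CD$ lies on the vertical axis,
the volume is
\[
  \frac h6\cdot\frac{\Lambda}{4h^2}\,\big|\Im\big(F(s)F(-s)\big)\big|=\frac{\Lambda|c|}{24}\neq0.
\]

It remains to compute $|AB|$. We have $4h^2|AB|^2=G$, where
\[
  G=\Lambda\,\big|F(s)-\overline F(-s)\big|^2+\big(K(s)-K(-s)\big)^2
\]
is an even polynomial. Since
\begin{align*}
  F(s)-\overline F(-s)&=-2(ap+bq)s^3+\cdots,\\
  K(s)-K(-s)&=2\big(bp(1-a^2)+aq(1-b^2)\big)s^3+\cdots,
\end{align*}
the degree of $G$ is at most $6$, and its coefficient of $s^6$ is four times \eqref{eq:alpha1}.

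We show that $h^2$ divides $G$. Put $\Pi=K(s)K(-s)$ and $N=\Lambda\Re\big(F(s)F(-s)\big)$.
By \eqref{eq:heron} we have $\Lambda|F|^2\equiv-K^2 \pmod{h^2}$. Expanding $G$, we obtain
\[
  G\equiv-2(\Pi+N)\pmod{h^2}.
\]
The same congruence, together with \eqref{eq:im}, gives
\[
  N^2\equiv N^2+\Lambda^2c^2h^2=\Lambda^2|F(s)|^2|F(-s)|^2\equiv\Pi^2\pmod{h^2}.
\]
Thus $h^2$ divides $(\Pi+N)(\Pi-N)$. At a root $s_0=\pm i\sqrt\phi$ of $h$ we have
\[
  \Pi(s_0)=K(s_0)\overline{K(s_0)}\geq0,\qquad N(s_0)=\Lambda\prod_{j=1}^4(\zeta_j^2+\phi)<0,
\]
by \eqref{eq:A}. So $\Pi-N$ is coprime to $h$, and $h^2$ divides $\Pi+N$, hence also $G$.

Therefore $|AB|^2=\alpha s^2+\beta$ with $\alpha$ as in \eqref{eq:alpha1}, and setting $s=0$ gives
\eqref{eq:beta}. When \eqref{eq:alpha1} is expanded the terms in $pq$ cancel, and
\eqref{eq:alpha2} follows from $b^2(1-a^2)+a^2(b^2-1)=b^2-a^2$. Finally, $\alpha>0$ by
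\eqref{eq:alpha2}, and $\beta>0$ because $\T(0)$ has non-zero volume.
\end{proof}

\subsection{Solving the equations}
Equations \eqref{eq:pairs} and \eqref{eq:im} become much simpler if $\zeta_1-\zeta_2$ and
$\zeta_3-\zeta_4$ point in conjugate directions. We take these directions to be $1+i$ and $1-i$.

\begin{lemma}\label{lem:roots}
Suppose that $p,q,\mu\in\Q$ and $\sigma,\tau\in\Q(i)$ satisfy
\begin{equation}\label{eq:system}
  \sigma^2=-4(\mu+q^2)+2i(2\mu-p^2),\qquad \tau^2=-4(\mu+p^2)-2i(2\mu-q^2).
\end{equation}
Then the numbers
\[
  \zeta_1,\zeta_2=\frac{\sigma\pm p(1+i)}2,\qquad \zeta_3,\zeta_4=\frac{\tau\pm q(1-i)}2
\]
satisfy \eqref{eq:pairs} and \eqref{eq:im}, with
\[
  \phi=p^2+q^2,\qquad c=4(p^2-q^2)(p^2q^2+\mu^2).
\]
Moreover $\prod_j(\zeta_j^2+\phi)=4e_1e_2$, where
\[
  e_1=p^2q^2+2\mu p^2-\mu^2,\qquad e_2=p^2q^2+2\mu q^2-\mu^2.
\]
\end{lemma}

Note that $x_1-x_2=p$ and $x_3-x_4=q$, in agreement with the previous notation.

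\begin{proof}
From $4\zeta_1\zeta_2=\sigma^2-2ip^2$ we find $\zeta_1\zeta_2+\phi=(p^2-\mu)(1-i)$. In the first
equation of \eqref{eq:pairs} only the constant terms need to be compared, and they agree because
\[
  x_2|\zeta_1|^2-x_1|\zeta_2|^2+(x_1-x_2)\phi
  =\Re\big((\zeta_1\zeta_2+\phi)\overline{(\zeta_1-\zeta_2)}\big)
  =p(p^2-\mu)\Re\big((1-i)^2\big)=0.
\]
Next,
\begin{align*}
  (s^2-\zeta_1^2)(s^2-\zeta_2^2)&=(s^2-\zeta_1\zeta_2)^2-(\zeta_1-\zeta_2)^2s^2\\
   &=\big(h-(p^2-\mu)(1-i)\big)^2-2ip^2(h-\phi)\\
   &=h^2-2(p^2-\mu+i\mu)h+2ie_1.
\end{align*}
Conjugating and exchanging $p$ with $q$, the same computations give the second equation of
\eqref{eq:pairs} and
\[
  (s^2-\zeta_3^2)(s^2-\zeta_4^2)=h^2-2(q^2-\mu-i\mu)h-2ie_2.
\]
We multiply these two polynomials in $h$. The coefficients of $h^4$ and $h^3$ are real, and the
constant term is $4e_1e_2$. The coefficient of $h^2$ has imaginary part
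$4\mu(q^2-p^2)+2(e_1-e_2)=0$. That of $h$ has imaginary part
\[
  4(p^2-\mu)e_2-4(q^2-\mu)e_1=4(p^2-q^2)(p^2q^2+\mu^2).\qedhere
\]
\end{proof}

\section{An explicit family}\label{sec:example}

The system \eqref{eq:system} has the solution
\begin{equation}\label{eq:seed}
  p=32,\quad q=3,\quad \mu=428,\quad \sigma=4-42i,\quad \tau=11-77i.
\end{equation}
For these values
\[
  (\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(18-5i,\ -14-37i,\ 7-40i,\ 4-37i),
\]
while $c=781\,144\,000$, $e_1=702\,576$ and $e_2=-166\,264$. Thus \eqref{eq:A} holds. We find
$\Lambda=49/4$ and
\[
  h=s^2+1033,\qquad L=\frac{s^2+252s+5821}{8},\qquad M=\frac{11s^2-112s+16291}{3}.
\]
Scaling $\T(s)$ by $48$ gives the tetrahedra of Theorem~\ref{th:family}, up to congruence. We
verify the theorem directly from the coordinates in its statement.

\begin{proof}[Proof of Theorem~\ref{th:family}]
As $19^2+9^2=442$, we have
\[
  |AB|^2=280^2(442s^2+609^2)=(280\cdot609)^2(442n^2+1)=(170520\,m)^2.
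\]
Three further edge vectors are
\begin{align*}
  D-C&=48\,(s^2+1015,\ 192,\ 6s),\\
  C-A&=7\,(-5s^2-380s-15535,\ 12s^2-180s-7488,\ 630s-12180),\\
  D-A&=(13s^2-2660s-60025,\ 84s^2-1260s-43200,\ 4698s-85260).
\end{align*}
Summing the squares of their coordinates, we obtain
\begin{align*}
  |CD|^2/48^2&=s^4+2066s^2+1067089=(s^2+1033)^2,\\
  |AC|^2/7^2&=169s^4-520s^3+549338s^2-844520s+445758769\\
            &=(13s^2-20s+21113)^2,\\
  |AD|^2&=7225s^4-280840s^3+21916154s^2-372905960s+12738508225\\
            &=(85s^2-1652s+112865)^2,
\end{align*}
and the three quadratics are positive on $\R$. Changing the signs of $s$ and of the third
coordinate fixes $C$ and $D$ and takes $A$ to $B$. This gives $|BC|$ and $|BD|$.

Since $A-B=2A$, six times the volume is $|\det(2A,\,C,\,D-C)|=280\cdot7\cdot48\,|\delta|$, where
\[
  \delta=\det\begin{pmatrix}
     19s & 9s & 609\\
     -5s^2-15535 & 12s^2-7488 & 630s\\
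     s^2+1015 & 192 & 6s
  \end{pmatrix}.
\]
Expansion along the first row gives
\begin{align*}
  \delta&=19s^2(72s^2-165888)+9s^2(660s^2+732660)+609(-12s^4-5652s^2+4617600)\\
        &=609\cdot4617600.
\end{align*}
The volume is therefore $15680\cdot609\cdot4617600=V_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DS}]
We have $883^2-442\cdot42^2=1$. So Theorem~\ref{th:family} applies to the integers $m,n$ defined by
$m+n\sqrt{442}=(883+42\sqrt{442})^k$, for every $k\geq0$. The edge $|CD|$ tends to infinity with
$k$, and we get infinitely many congruence classes.

Suppose that a prime $\ell$ divides all six edges. Since $n$ is even, $|AC|$ is odd, so
$\ell\neq2$. Now $\ell$ divides $|BC|-|AC|=280s$ and $|BD|-|AD|=3304s$, hence $56s$. As $7$ divides
$s$, it follows that $\ell$ divides $s$. Looking at $|AC|$ and $|CD|$, we see that $\ell$ divides
both $147791$ and $48\cdot1033$. These are coprime, a contradiction.
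\end{proof}

\section{Recurrent volumes}\label{sec:many}

\subsection{Making the sixth edge rational}
We first place the solution \eqref{eq:seed} in a family parametrized by the conic $u^2+6t^2=4$.
For a point $(t,u)$ of this conic, put $r=t^2+2t+2$ and
\begin{equation}\label{eq:conic}
\begin{gathered}
  p=u+r,\qquad q=u-r,\qquad \mu=\tfrac12(t^4-2t^3-12t^2-16t),\\
  \sigma=(t+1)u+4t+2+i(u-2t-6),\\
  \tau=(t+1)u-4t-2-i(u+2t+6).
\end{gathered}
\end{equation}
Then
\begin{align*}
  \Re(\sigma^2)+4q^2&=(t^2+2t+4)u^2+12t^2-8t-32+4r^2,\\
  \Im(\sigma^2)+2p^2&=2\big((t+2)u^2-8t^2-28t-12+r^2\big).
\end{align*}
On substituting $u^2=4-6t^2$, these become $-4\mu$ and $4\mu$ respectively. This is the first
equation of \eqref{eq:system}. The second follows, because $u\mapsto-u$ takes
$(p,q,\mu,\sigma)$ to $(-q,-p,\mu,-\overline\tau)$.

At $(t,u)=(-\frac47,\frac{10}7)$ we recover \eqref{eq:seed}, with $p,q,\sigma,\tau$ multiplied by
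$\frac4{49}$ and $\mu$ by its square. Such a scaling preserves \eqref{eq:A}. By continuity,
\eqref{eq:A} holds at all points of the conic close enough to $(-\frac47,\frac{10}7)$.

We now compute $\alpha$ along the family. Write $\xi=\Re\sigma=ap$ and $\eta=\Re\tau=bq$. By
\eqref{eq:alpha2}, the number $p^2q^2\alpha$ is the product of the three factors
\begin{align*}
  \eta p-\xi q&=2ut^2(t+3),\\
  \eta p+\xi q&=-4t(5t^2+8t+4),\\
  p^2-q^2-\xi^2+\eta^2&=-4ut(3t+4).
\end{align*}
Hence
\begin{equation}\label{eq:alpha3}
  \alpha=2\,(t+3)(3t+4)(5t^2+8t+4)\Big(\frac{4ut^2}{pq}\Big)^2.
\end{equation}
We will need $\alpha$ to be a sum of two squares. Since $5t^2+8t+4=t^2+(2t+2)^2$, this holds at
the rational points of the curve
\[
  X:\qquad u^2+6t^2=4,\qquad (t+3)(3t+4)=17w^2.
\]
This curve is a biquadratic cover of the $t$-line with four branch points, so it has genus one.
It contains the point $R=(-\frac47,\frac{10}7,\frac47)$. Through \eqref{eq:conic} and
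Lemma~\ref{lem:roots}, we regard $\alpha$ and $v=\Lambda c/24$ as rational functions on $X$.

\begin{lemma}\label{lem:pell}
Consider a rational point of $X$ at which \eqref{eq:A} holds and $\alpha$ is not a square. Then
$k^3|v|$ is a recurrent integer for some integer $k\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:alpha3} the positive number $\alpha$ is a sum of two rational squares, and by
\eqref{eq:alpha1} it is represented over $\Q$ by the form $Y^2+\Lambda Z^2$. Also $\beta/\Lambda$
is a non-zero square, by \eqref{eq:beta}. At every place of $\Q$ the Hilbert symbols therefore
satisfy
\[
  (\alpha,\beta)=(\alpha,\Lambda)=(\alpha,-1)\,(\alpha,-\Lambda)=1.
\]
By the Hasse--Minkowski theorem \cite[Chapter~IV]{Serre}, the conic $d^2=\alpha s^2+\beta$ has a
rational point $(s_0,d_0)$. (It has none at infinity, as $\alpha$ is not a square.)

Choose an integer $e\geq1$ such that $e^2\alpha$ is an integer. The Pell equation
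$m^2-e^2\alpha n^2=1$ has infinitely many integer solutions. Through the formula
\[
  d+s\sqrt\alpha=(d_0+s_0\sqrt\alpha)(m+ne\sqrt\alpha)
\]
they give infinitely many rational points $(s,d)$ of the conic, with bounded denominators. In
particular $|s|$ is unbounded. By Lemma~\ref{lem:tetra}, the corresponding tetrahedra $\T(s)$ have
volume $|v|$, their edges are rational with bounded denominators, and $|CD|$ is unbounded. We scale
all of them by one integer $k$ that clears these denominators and that of $v$.
\end{proof}

\subsection{Rank computations}
To find rational points on $X$ we use the elliptic curve
\[
  E:\quad y^2=x\,(x^2+2040x+867000).
\]

\begin{lemma}\label{lem:rank}
The point $P=(-800,10000)$ has infinite order in $E(\Q)$. Moreover, every neighbourhood of $R$ in
$X(\R)$ contains infinitely many rational points.
\end{lemma}

\begin{proof}
The duplication formula gives
\[
  x(2P)=\Big(\frac{800^2-867000}{2\cdot10000}\Big)^2=\Big(\frac{227}{20}\Big)^2.
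\]
By the Nagell--Lutz theorem \cite[Chapter~II]{ST}, the non-zero rational torsion points of $E$
have integer coordinates. So $P$ has infinite order.

The map $(x,y)\mapsto x$ extends to a homomorphism $E(\Q)\to\Q^\times/(\Q^\times)^2$
\cite[Chapter~III]{ST}. Every odd multiple of $P$ therefore has $x=-2\rho^2$ for some positive
$\rho\in\Q$. Note that $x\neq-2550$, since $1275$ is not a square. Set
\[
  t=-\frac{3x+3400}{x+2550},\qquad u=\frac{5y}{\rho\,(x+2550)},\qquad w=\frac{50\rho}{x+2550}.
\]
Then
\[
  4-6t^2=\frac{-50(x^2+2040x+867000)}{(x+2550)^2}=u^2,\qquad
  (t+3)(3t+4)=\frac{-21250\,x}{(x+2550)^2}=17w^2,
\]
so $(t,u,w)\in X(\Q)$. This assignment is injective and continuous, and it sends $P$ to $R$.

We conclude by the argument underlying the density theorem of Poincar\'e and Hurwitz (see
\cite[p.~78]{Skolem}). The multiples of $2P$ form an infinite subgroup of the compact group
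$E(\R)$, so they accumulate at the origin. The odd multiples of $P$ thus accumulate at $P$.
\end{proof}

The last ingredient is Faltings' theorem \cite{Faltings}: a geometrically irreducible curve over
$\Q$ of genus at least $2$ has only finitely many rational points.

\begin{proof}[Proof of Theorem~\ref{th:many}]
By Lemma~\ref{lem:rank}, condition \eqref{eq:A} holds at infinitely many rational points of $X$.
If $\alpha$ is a square at one of them, then by \eqref{eq:alpha3} its coordinate $t$ lifts to a
rational point of the curve
\[
  z^2=2\,(4-6t^2)(t+3)(3t+4)(5t^2+8t+4).
\]
The sextic has distinct roots, so this curve has genus $2$, and only finitely many points of $X$
are affected. Hence Lemma~\ref{lem:pell} applies to infinitely many rational points of $X$. As
$-1$ is a cube, it now suffices to prove that for each $\kappa\in\Q^\times$ there are only
finitely many rational points of $X$ at which $\kappa v$ is a non-zero cube.

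Since $p^2-q^2=4ur$, we have
\[
  v=\tfrac23\,\Lambda\,u\,r\,(p^2q^2+\mu^2).
\]
Consider a point of $X$ with $u=0$ and $t=\sqrt{2/3}$. There $t$ and $w$ are non-zero, so $u$ is a
local parameter. We have $p=-q=r>0$ and $\mu\in\R$, so $p^2q^2+\mu^2\neq0$. Furthermore
$a=b=(4t+2)/r>1$, because $4t+2-r=t(2-t)>0$. Thus $\Lambda=-(1-a^2)^2\neq0$, and $v$ has a simple
zero at this point.

It follows that $z^3=\kappa v$ defines a geometrically irreducible triple cover of $X$ which is
ramified. Since $X$ has genus one, the Riemann--Hurwitz formula shows that this cover has genus at
least $2$. By Faltings' theorem it has finitely many rational points, as required.
\end{proof}

\end{document}
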